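\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\RR}{R}
\DeclareMathOperator{\AR}{\widetilde{R}}
\newcommand{\un}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{restated}{Theorem~\ref{thm:main}}

\title{Twelve Terms Suffice:\\ A Short Proof of an Asymptotic Rank Bound for Many Modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brand, Curticapean, Kaski, Li, Orzel, Seppelt and Wang used the laser method to show that every tensor with $d\geq4$ modes has asymptotic rank exponent at most $0.772318(d-1)$. Their theorem also follows from the recent bound $\omega\leq 9/4$ and from its extensions to complete graphs, which study the growth of an infinite family of polynomial multiplication tensors.

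We show that one small tensor is enough. It has four modes, twelve terms and border rank at most six. Three applications of the untwisting lemma, the first step of the $9/4$ bound, turn it into a graph tensor and give the exponent $(d-1)\log_{12}6<0.7211(d-1)$ over every field. The argument is self-contained. It needs no spectral duality, asymptotic sum inequality, bound on $\omega$, or numerical optimization.
\end{abstract}

\section{Introduction}

A tensor $T\in(\F^n)^{\otimes d}$ has rank at most $n^{d-1}$. Computing many copies at once can be much cheaper, and the amortized cost is the \emph{asymptotic rank} $\AR(T)=\lim_k\RR(T^{\otimes k})^{1/k}$. We call $\log_n\AR(T)$ the \emph{asymptotic rank exponent} of $T$. For three modes, Strassen~\cite{Str88} bounded it by $2\omega/3$, where $\omega$ is the exponent of matrix multiplication.

\paragraph{More Modes and the Laser Method.}
Brand et al.~\cite{BCK} extended Strassen's argument to $d$ modes. They bound the exponent of any tensor by $(d-1)\tau(K_d)$, where $\tau(K_d)$ is the exponent per edge of the graph tensor of the complete graph, and $\tau(K_d)\le\omega/3$. Their main theorem is the bound $0.772318(d-1)$ for $d\ge4$. The reduction is short, and the difficulty lies in showing $\tau(K_4)<0.772318$. For this they apply the higher-order laser method and the generalized asymptotic sum inequality of Christandl, Vrana and Zuiddam~\cite{CVZ} to a four-mode Coppersmith--Winograd tensor, verify three entropy estimates, and tune two parameters.

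\paragraph{Polynomial Multiplication.}
Two further routes to this theorem are now available. The first is OpenAI's bound $\omega\le9/4$~\cite{OAI}; see~\cite{ABZ,Lu} for arbitrary fields, \cite{Pass} for a constructive proof, and~\cite{Li} for a streamlined exposition. The second is the bound $\tau(K_d)\le d/(2(d-1))$ of Zhou~\cite{Zhou}, who reports that Khoruzhii obtained it independently. It gives the exponent $d/2$.

The proofs in~\cite{OAI,Zhou} have two stages. The first separates summands that share some of their modes; following Li~\cite{Li}, we call it \emph{untwisting}. The second assigns a numerical profile to all polynomial multiplication tensors, proves a concavity inequality and a tripling inequality for it, deduces a growth rate, and concludes by spectral duality. (Li notes that the Coppersmith--Winograd value can take the place of duality.)

One would like to stop after the first stage. Li points out that untwisting Strassen's tensor~\cite{Str87}
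\begin{equation}\label{eq:strassen}
\sum_{s=1}^q(x_sy_0+x_0y_s)\,z_s,
\end{equation}
which has $2q$ terms and border rank $q+1$, already gives $\omega/3\le\log_{2q}(q+1)$. The best choice $q=3$ yields $0.7737\ldots$, and so narrowly misses the theorem of Brand et al.

\subsection{Our Results: One Identity Is Enough}

With a fourth mode, the second stage can be dropped altogether.

\begin{theorem}[Asymptotic rank with many modes]\label{thm:main}
Let $\F$ be any field, let $d\ge4$, and let $T\in(\F^n)^{\otimes d}$. Then
\[
\AR(T)\le n^{(d-1)\log_{12}6}.
\]
In particular, the asymptotic rank exponent of $T$ is at most $0.772318(d-1)$.
\end{theorem}

The second statement follows from the first because $6^4<12^3$, so that $\log_{12}6<3/4$. More precisely, $\log_{12}6=0.72105\ldots$. Our bound is thus stronger than those obtained from~\cite{BCK} and from $\omega\le 9/4$, and weaker than the one obtained from~\cite{Zhou}. The contribution is the simplicity of the proof, which invokes no result from these papers.

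\subsection{Our Techniques: Strassen's Tensor with a Fourth Mode}

Take $q=5$ in~\eqref{eq:strassen}, and replace the five $z$-variables by bilinear forms in two modes:
\begin{equation}\label{eq:L}
L=\sum_{s=1}^5(x_sy_0+x_0y_s)\,p_s,\qquad
(p_1,\dots,p_5)=(z_1w_1,\ z_1w_2,\ z_2w_1,\ z_2w_2,\ z_3w_1+z_4w_2).
\end{equation}
Since $p_5$ has two terms, $L$ has twelve terms instead of ten. The key observation is that its border rank is still at most six (Lemma~\ref{lem:identity}). Moreover, $L$ consists of two halves, each half consists of three inner products of length two, and at both levels the summands use disjoint variables in two of the modes. This is the situation that untwisting handles. It lets all $2\cdot3\cdot2=12$ terms count, and the exponent per edge is at most $\log 6/\log 12$.

The untwisting step (Lemmas~\ref{lem:separation} and~\ref{lem:untwisting}) is due to OpenAI~\cite[Proposition~3.1]{OAI} for three modes and appears in~\cite[Section~1.4]{Zhou} for more modes. Our version without spectral points follows~\cite[Section~2]{Li}. Each half of $L$ is also a small instance of the three-block tensor behind the tripling inequality of~\cite{OAI}. The final passage from complete graphs to arbitrary tensors is that of~\cite{BCK}. We prove all of these steps in the form we need. To our knowledge, the use of $L$ and its six-product identity is new.

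\section{Preliminaries}

\paragraph{Tensors and Rank.}
We write $[m]=\{1,\dots,m\}$. A \emph{$d$-tensor} is a polynomial that is linear in each of $d$ disjoint groups of variables, its \emph{modes}. We write $S\le T$, and call $S$ a \emph{restriction} of $T$, if $S$ arises from $T$ by a linear substitution within each mode. If $S\le T$ and $T\le S$, we write $S\equiv T$. In the Kronecker product $S\otimes T$, the variables of each mode are paired and the coefficients are multiplied. This product respects $\le$ and is commutative up to $\equiv$.

Let $\un r=\sum_{i=1}^r x_i^{(1)}\cdots x_i^{(d)}$. Then $\un r\otimes T$ is a sum of $r$ copies of $T$ on disjoint variables, so it restricts to any linear combination of $r$ restrictions of $T$. The \emph{rank} $\RR(T)$ is the least $r$ with $T\le\un r$. Directly from the definitions, $\AR$ is monotone under restriction and submultiplicative, with $\AR(\un r)\le r$ and $\AR(T^{\otimes k})=\AR(T)^k$. It does not change if we permute the modes or append a mode with a single variable.

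\paragraph{Graph Tensors.}
For modes $u\ne v$, the \emph{edge tensor} of \emph{length} $m$ is
\[
E_{uv}(m)=\Bigl(\sum_{i=1}^m x_i^{(u)}x_i^{(v)}\Bigr)\prod_{a\ne u,v}x^{(a)}.
\]
It is monotone in $m$ and satisfies $E_{uv}(m)\le\un m$ and $E_{uv}(m)\otimes E_{uv}(m')\equiv E_{uv}(mm')$. The graph tensor of the complete graph is $T_{K_d,n}=\bigotimes_{u<v}E_{uv}(n)$.

\paragraph{Comparing Costs.}
We write
\[
S\preceq T\qquad\text{if}\qquad\AR(S\otimes U)\le\AR(T\otimes U)\quad\text{for all $d$-tensors }U.
\]
This relation is transitive, it follows from $S\le T$, and it implies $\AR(S)\le\AR(T)$. Two such inequalities can be multiplied under $\otimes$.

The next two statements are classical in substance~\cite{Bini,Str88}. Their short proofs are in Appendix~\ref{sec:app}.

\begin{fact}[Infinite fields suffice]\label{fact:field}
The asymptotic rank of a tensor over $\F$ is at most its asymptotic rank over the algebraic closure of $\F$.
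\end{fact}

We therefore assume from now on that $\F$ is infinite.

\begin{lemma}[Power, cancellation and interpolation rules]\label{lem:rules}\leavevmode
\begin{enumerate}
\item[\textup{(a)}] If $S^{\otimes N}\preceq\un{r_N}\otimes T^{\otimes N}$ for all $N\ge 1$, with $r_N$ bounded by a polynomial in $N$, then $S\preceq T$.
\item[\textup{(b)}] If $\un m\otimes S\preceq\un m\otimes T$ for some $m\ge1$, then $S\preceq T$.
\item[\textup{(c)}] Let $\alpha\le\beta$ be integers, and suppose that $D(t)=\sum_{j=\alpha}^{\beta}t^jD_j$ is a restriction of $T$ for every nonzero $t\in\F$. Then $D_j\le\un{\beta-\alpha+1}\otimes T$ for every $j$, and $D_\alpha\preceq T$.
\end{enumerate}
\end{lemma}

\section{From Twelve Terms to the Asymptotic Rank}

Until the proof of Theorem~\ref{thm:main}, all tensors have four modes. We denote the variables of modes $1,2,3,4$ by $x,y,z,w$.

\subsection{Untwisting}

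A sum $A=A_1+\dots+A_m$ \emph{splits along} $\{u,v\}$ if no variable of mode $u$ or mode $v$ occurs in two different summands. The other two modes may be shared arbitrarily. We show that the choice of a summand is worth an edge between $u$ and $v$, first for equivalent summands and then in general.

\begin{lemma}[Equivalent summands]\label{lem:separation}
If $A=A_1+\dots+A_m$ splits along $\{u,v\}$ and $A_h\equiv S$ for all $h$, then
\[
E_{uv}(m)\otimes S\preceq\un6\otimes A.
\]
\end{lemma}

\begin{proof}
Assume $\{u,v\}=\{1,2\}$ and discard unused variables. Each $x$-variable and each $y$-variable then belongs to exactly one summand $A_h$, so a substitution for it may depend on $h$. Make $m$ copies of every variable, marked by superscripts $[1],\dots,[m]$. For $t\neq0$, substitute
\[
x\mapsto\sum_{i=1}^m t^{i-2h}x^{[i]},\qquad
y\mapsto\sum_{j=1}^m t^{-j}y^{[j]},\qquad
z\mapsto\sum_{k=1}^m t^{k}z^{[k]},\qquad
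w\mapsto\sum_{l=1}^m t^{l}w^{[l]}.
\]
This restricts $A$ to
\[
\sum_{h,i,j,k,l\in[m]}t^{(i-j)+(k-h)+(l-h)}\,A_h\bigl(x^{[i]},y^{[j]},z^{[k]},w^{[l]}\bigr).
\]
All exponents have absolute value at most $3(m-1)$. By Lemma~\ref{lem:rules}(c), the coefficient $B$ of $t^0$ satisfies $B\le\un{6m}\otimes A$. It consists of the summands with $i-j=2h-k-l$.

Now rescale the variables $x^{[i]},y^{[j]},z^{[k]},w^{[l]}$ of $B$ by $t^{2h(i-h)}$, $t^{-2hj}$, $t^{k^2}$, $t^{l^2}$, respectively. A summand of $B$ is multiplied by $t$ to the power
\[
2h(i-j)-2h^2+k^2+l^2=(k-h)^2+(l-h)^2.
\]
This is nonnegative, and it is zero exactly when $k=l=h$, in which case $i=j$. Lemma~\ref{lem:rules}(c) gives
\[
\sum_{h=1}^m\ \sum_{i=1}^m A_h\bigl(x^{[i]},y^{[i]},z^{[h]},w^{[h]}\bigr)\preceq B.
\]
The inner sum is $E_{12}(m)\otimes A_h$, and different values of $h$ now use disjoint variables in all four modes. Hence $\un m\otimes E_{12}(m)\otimes S\preceq\un{6m}\otimes A$. Cancel $\un m$ by Lemma~\ref{lem:rules}(b).
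\end{proof}

\begin{lemma}[Untwisting]\label{lem:untwisting}
If $T=T_1+\dots+T_b$ splits along $\{u,v\}$, then
\[
E_{uv}(b^b)\otimes T_1\otimes\dots\otimes T_b\preceq T^{\otimes b}.
\]
\end{lemma}

\begin{proof}
Put $S=T_1\otimes\dots\otimes T_b$. Expanding $T^{\otimes bN}$ gives a sum that splits along $\{u,v\}$, with one summand for each word in $[b]^{bN}$. By zeroing variables of mode $u$, keep only the words in which every letter occurs $N$ times. There are $m=(bN)!/(N!)^b$ of them, and each summand is equivalent to $S^{\otimes N}$. By Lemma~\ref{lem:separation},
\[
E_{uv}(m)\otimes S^{\otimes N}\preceq\un6\otimes T^{\otimes bN}.
\]
The number $m$ is the largest of at most $r=(bN+1)^b$ multinomial coefficients that add up to $b^{bN}$. Thus $E_{uv}(b^{bN})\le E_{uv}(rm)\le\un r\otimes E_{uv}(m)$, and
\[
\bigl(E_{uv}(b^b)\otimes S\bigr)^{\otimes N}\preceq\un{6r}\otimes(T^{\otimes b})^{\otimes N}.
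\]
Lemma~\ref{lem:rules}(a) removes the factor $\un{6r}$.
\end{proof}

\subsection{The Twelve-Term Tensor}

\begin{lemma}[Six products suffice]\label{lem:identity}
The tensor $L$ from~\eqref{eq:L} satisfies $L\preceq\un6$.
\end{lemma}

\begin{proof}
Put $X=x_0+t^2x_5$ and $Y=y_0+t^2y_5$, and consider
\begin{align*}
D(t)={}&(X+t^3x_1)(Y+t^3y_1)(z_1+tz_3)w_1
      &&-(x_0-t^3x_3)(y_0-t^3y_3)(z_2+tz_3)w_1\\
{}+{}&(X+t^3x_2)(Y+t^3y_2)(z_1+tz_4)w_2
      &&-(x_0-t^3x_4)(y_0-t^3y_4)(z_2+tz_4)w_2\\
{}-{}&XYz_1(w_1+w_2)
      &&+x_0y_0z_2(w_1+w_2).
\end{align*}
This is a sum of six products of linear forms, so $D(t)\le\un6$ for every $t$. Write $c_s=x_sy_0+x_0y_s$. Modulo $t^4$, the left and right columns add up to
\[
tXYp_5+t^3(c_1p_1+c_2p_2)\qquad\text{and}\qquad-tx_0y_0p_5+t^3(c_3p_3+c_4p_4),
\]
respectively. Since $XY-x_0y_0=t^2c_5+O(t^4)$, we get $D(t)=t^3L+O(t^4)$. Apply Lemma~\ref{lem:rules}(c).
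\end{proof}

\begin{lemma}[A cheap graph tensor]\label{lem:graph}
The tensor
\[
G=E_{12}(64)\otimes E_{13}(27)\otimes E_{23}(27)\otimes E_{14}(4)\otimes E_{24}(4)\otimes E_{34}(4),
\]
whose edge lengths have product $12^6$, satisfies $\AR(G)\le6^6$.
\end{lemma}

\begin{proof}
Write $L=L_1+L_2$ with $L_1=y_0\sum_s x_sp_s$ and $L_2=x_0\sum_s y_sp_s$. This sum splits along $\{1,2\}$. In turn,
\[
L_1=\underbrace{y_0z_1(x_1w_1+x_2w_2)}_{\equiv E_{14}(2)}
+\underbrace{y_0z_2(x_3w_1+x_4w_2)}_{\equiv E_{14}(2)}
+\underbrace{y_0x_5(z_3w_1+z_4w_2)}_{\equiv E_{34}(2)}
\]
splits along $\{1,3\}$. The same holds for $L_2$ with modes $1$ and $2$ exchanged. Lemma~\ref{lem:untwisting} gives
\begin{align*}
E_{12}(4)\otimes L_1\otimes L_2&\preceq L^{\otimes2},\\
E_{13}(27)\otimes E_{14}(4)\otimes E_{34}(2)&\preceq L_1^{\otimes3},\\
E_{23}(27)\otimes E_{24}(4)\otimes E_{34}(2)&\preceq L_2^{\otimes3}.
\end{align*}
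Cube the first inequality and insert the other two. With Lemma~\ref{lem:identity}, we obtain $G\preceq L^{\otimes6}\preceq\un{6^6}$.
\end{proof}

\subsection{Asymptotic Rank}

It remains to spread $G$ evenly over the complete graph and to cover that graph by stars.

\begin{restated}[Restated]
Over any field, every $T\in(\F^n)^{\otimes d}$ with $d\ge4$ satisfies $\AR(T)\le n^{(d-1)\log_{12}6}$.
\end{restated}

\begin{proof}
Let $\gamma=\log_{12}6$. Extend $G$ to $d$ modes by appending modes with a single variable, and take the Kronecker product of its images under all $d!$ permutations of the modes. Each edge of $G$ lands on each pair of modes exactly $2(d-2)!$ times. The product is therefore equivalent to $T_{K_d,c}$ with $c=(12^6)^{2(d-2)!}$, and Lemma~\ref{lem:graph} gives
\begin{equation}\label{eq:clique}
\AR(T_{K_d,c})\le6^{6\cdot d!}=c^{\gamma\binom d2}.
\end{equation}

For a mode $u$, the star $\bigotimes_{v\ne u}E_{uv}(n)$ has one variable in mode $u$ for each monomial $\prod_{v\ne u}x^{(v)}_{i_v}$ in the other modes. Replace that variable by the coefficient of this monomial in $T$, which is a linear form in mode $u$. This restricts the star to $T$. Every edge of $K_d$ lies in two of the $d$ stars, so $T^{\otimes d}\le T_{K_d,n^2}$. Consequently, for all $k\ge1$,
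\[
T^{\otimes dk}\le T_{K_d,n^{2k}}\le(T_{K_d,c})^{\otimes\lceil2k\log_cn\rceil}.
\]
Apply $\AR$, use~\eqref{eq:clique}, take $dk$-th roots, and let $k\to\infty$. This yields
\[
\AR(T)\le n^{2\gamma\binom d2/d}=n^{\gamma(d-1)}.\qedhere
\]
\end{proof}

\appendix
\section{Facts on Asymptotic Rank}\label{sec:app}

\begin{proof}[Proof of Fact~\ref{fact:field}]
Suppose $T^{\otimes k}$ has rank $r$ over the algebraic closure. A decomposition into $r$ products is defined over an extension $\mathbb K$ of finite degree $e$, so $T^{\otimes kN}$ is a sum of $r^N$ products over $\mathbb K$. Expand the $d$ linear forms of each product in an $\F$-basis of $\mathbb K$, and apply to all coefficients an $\F$-linear map $\mathbb K\to\F$ that fixes $1$. This gives $\RR(T^{\otimes kN})\le e^dr^N$ over $\F$, and hence $\AR(T)\le r^{1/k}$ over $\F$. Let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rules}]
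(a) Testing the hypothesis against $U^{\otimes N}$ gives $\AR(S\otimes U)^N\le r_N\AR(T\otimes U)^N$. Take $N$-th roots and let $N\to\infty$.

(b) Replacing one factor $S$ by $T$ at a time gives $S^{\otimes N}\le\un m\otimes S^{\otimes N}\preceq\un m\otimes T^{\otimes N}$. Apply~(a).

(c) By Vandermonde interpolation, each $D_j$ is a linear combination of the values of $D$ at $\beta-\alpha+1$ distinct nonzero points. This proves the first claim. Apply it to $D(t)^{\otimes N}\le T^{\otimes N}$, in which the coefficient of $t^{N\alpha}$ is $D_\alpha^{\otimes N}$. We get $D_\alpha^{\otimes N}\le\un{N(\beta-\alpha)+1}\otimes T^{\otimes N}$, and~(a) gives the second claim.
\end{proof}

\end{document}
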